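\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation*}{Notation}
\newtheorem*{example*}{$\bullet$}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Tr}{Tr}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\p{\mathfrak p}\def\q{\mathfrak q}
\def\Sy{\mathrm S}\def\Alt{\mathrm A}

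\begin{document}

\title{Identifying Frobenius elements from subexponential data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Frobenius elements of a polynomial of degree $n$ over a global field can be computed from $\exp(\sqrt n(\log n)^{O(1)})$ constants, whatever the Galois group $G$. The criterion of T.~and V.~Dokchitser uses $|G|$ constants. Over number fields we also bound the heights, unconditionally.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a separable polynomial of degree $n$ over a global field $K$, and $G\le\Sy_n$ its Galois group. Factoring $f$ modulo a prime $\p$ gives the cycle type of $\Frob_\p$. To place $\Frob_\p$ inside $G$, one stores some data attached to $f$ and reduces them modulo $\p$. We ask how small these data can be. The existing methods give the following answers.

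\begin{example*}[Alternating groups]
For $G=\Alt_n$, a square root of the discriminant suffices. This observation of Serre was developed by Roberts \cite{Rob}.
\end{example*}

\begin{example*}[Resolvents]
For arbitrary $G$, T.~and V.~Dokchitser \cite[Thm.~1.1]{DD} attach a polynomial of degree $|C|$ to each conjugacy class $C$. For almost all $\p$, the class of $\Frob_\p$ is the one whose polynomial vanishes at a trace $\Tr(h(x)x^q)$ taken in $\F_q[x]/f$. This needs $|G|$ coefficients in all. Even for transitive 2-groups, $|G|$ can be $2^{n-1}$.
\end{example*}

\begin{example*}[Recurrences]
Following Rosen \cite{Ros}, Rosen, Takeyama, Tasaka and Yamamoto \cite{RTTY} detect each class over $\Q$ by the $p$th term of a linear recurrence; see also Hori and Kida \cite{HK}. Their construction uses recurrences of order $|G|$.
\end{example*}

One can also evaluate invariants of $G$ on the roots. Short invariants are known for many groups \cite{FK}, but the general construction has $|G|$ terms. We know of no earlier method that is subexponential in $n$ for all groups. Our main result gives one.

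\begin{theorem}\label{main}
Let $K$ be a global field and $f\in K[x]$ a monic separable polynomial of degree $n\ge2$, with roots $a_1,\dots,a_n$ and Galois group $G$. Let $b$ be the smaller of $\lfloor\sqrt n\rfloor$ and the largest degree of an irreducible factor of $f$. Put
$$\Lambda=n^{cb(1+\log b)^c},$$
where $c$ is a suitable absolute constant. There is a list of polynomials over $K$, with at most $\Lambda$ coefficients in all, that has the following properties.
\begin{itemize}
\item[(a)] Let $\p$ be a prime of $K$ outside a finite set $\Sigma$, with residue field $\F_q$. From the reduction of the list modulo $\p$ one computes the ordered tuple
$$(y_1,\dots,y_n)=(a_1,\dots,a_n)\bmod\q$$
for some prime $\q\,|\,\p$ of the splitting field, and hence the element $\Frob_\q\in G$, by $y_i^q=y_{\Frob_\q(i)}$. The computation is randomised and always correct, and its expected time is polynomial in $\Lambda$ and $\log q$.
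\item[(b)] If $K$ is a number field, the logarithmic heights of the coefficients and the sum $\sum_{\p\in\Sigma}\log\mathrm N\p$ are at most $c_K\Lambda(1+h(f))$. Here $h(f)$ is the logarithmic height of $f$, and $c_K$ depends only on $K$.
\end{itemize}
\end{theorem}

The list comes with a description of its format, of at most $\Lambda$ bits. Thus $|G|$ is replaced by $\exp(\sqrt n(\log n)^{O(1)})$ for every $f$, and by a polynomial in $n$ when the irreducible factors of $f$ have bounded degree. By (b), the exceptional primes are few enough to tabulate:

\begin{corollary}\label{bits}
Let $f\in\Z[x]$ be monic and separable, with coefficients bounded by $H$. There is a string of $\Lambda^{O(1)}\log 2H$ bits from which a Frobenius element at any prime $p$ can be computed in expected time polynomial in $\Lambda$, $\log H$ and $\log p$.
\end{corollary}

\begin{remark}
One would like a polynomial bound for all $f$. We have not been able to prove or disprove this, nor a quasi-polynomial bound. Also, the theorem bounds the size of the data and the work at each prime, but not the time needed to find the data. Unlike the trace criterion of \cite{DD}, our procedure factors polynomials over finite fields. The proof quotes three results that depend on the classification of finite simple groups.
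\end{remark}

The idea is visible in the simplest case.

\begin{example}
Let $f=\prod_i(x^2-d_i)$, where the $d_i=\prod_{j\le m}p_j^{e_{ij}}$ are distinct products of primes. The Galois group may have order $2^m$. Start with $y_i=1$. For $j=1,\dots,m$, choose a square root $z_j$ of $p_j$ modulo $p$, and multiply each $y_i$ by $z_j^{e_{ij}}$. Whatever the choices, the final $y_i$ are the reductions of the positive roots $\sqrt{d_i}$ modulo one prime above $p$. We have passed from a split polynomial to $f$ in $m$ steps, and each step becomes trivial over a quadratic field.

For other groups the intermediate polynomials need not exist. For instance, $\Q(\sqrt d)$ lies in a cyclic quartic field only if $d$ is a sum of two squares. Over a global field, however, such obstructions vanish in extensions of small degree.
\end{example}

We turn this into a procedure in \S\ref{schain} and remove the obstructions in \S\ref{slift}. The steps are constructed in \S\ref{ssmall}--\ref{slarge}, and the theorem is proved in \S\ref{sfrob}. The treatment of embedding problems one layer at a time is classical (see \cite{NSW}). The division into large and small orbits follows the work of Luks and Babai on graph isomorphism \cite{Luks,BKL,Bab}. The invariant $\Theta$ in \S\ref{schain} combines Serre's trick with Lagrange resolvents.

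\begin{notation*}
We write
\begin{center}
\begin{tabular}{ll}
$X$ & the set $\{1,\dots,n\}$\\
$K^s$ & a separable closure of $K$\\
$\Gamma_F$ & $\Gal(K^s/F)$, for a finite extension $F\subset K^s$ of $K$\\
$\rho_f$ & the map $\Gamma_K\to G$ with $\gamma a_i=a_{\rho_f(\gamma)(i)}$\\
$E_\beta$ & the stabiliser of a subset $\beta\subset X$ in $E\le\Sy_n$\\
$E^\beta$ & the group induced by $E$ on an invariant subset $\beta$.
\end{tabular}
\end{center}
Homomorphisms are continuous, and implied constants are absolute. A quantity is \emph{moderate} if it is at most $n^{cb(1+\log b)^c}$ for some absolute $c$. A product of $(1+\log b)^{O(1)}$ moderate numbers is moderate. Elements of $G$ have moderate order: it is at most $n^{\sqrt{2n}}$, since there are at most $\sqrt{2n}$ distinct cycle lengths, and at most $b!$ if all orbits have size at most $b$.
\end{notation*}

\section{Comparing roots along a chain}\label{schain}

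We will solve the following form of \cite[Problem 2.1]{DD}, in a way that survives reduction modulo $\p$.

\begin{problem}
Using field operations and arbitrary choices of roots of polynomials, produce a tuple $(a_{g(1)},\dots,a_{g(n)})$ with $g\in G$.
\end{problem}

\begin{definition}
Let $E$ be a finite group. A \emph{chain} in $E$ over $F$, of length $T$, consists of homomorphisms $\rho_t:\Gamma_{F_t}\to E$ for $0\le t\le T$, where $F_t\supset F$, and of fields $L_t\supset F_{t-1}F_t$ such that $\rho_{t-1}=\rho_t$ on $\Gamma_{L_t}$. We call the $L_t$ the \emph{links}, and say that the chain \emph{joins} $\rho_0$ to $\rho_T$.
\end{definition}

The fields $F_t$ need not increase with $t$. This is what will keep their degrees small.

Take a chain in $G$ over $K$ that ends with $F_T=K$ and $\rho_T=\rho_f$. For each $t$ choose distinct $u_{t,1},\dots,u_{t,n}\in K^s$ with $\gamma u_{t,i}=u_{t,\rho_t(\gamma)(i)}$ for $\gamma\in\Gamma_{F_t}$, taking $u_{T,i}=a_i$. Such elements exist because the equivariant functions from a finite $\Gamma_F$-set to $K^s$ are Zariski dense among all functions. Write $F_t=K(\alpha_t)$ and $L_t=K(\lambda_t)$, and let $p_t,P_t$ be the minimal polynomials of $\alpha_t,\lambda_t$.

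The polynomial of degree less than $n$ that sends each $u_{t-1,i}$ to $u_{t,i}$ is $\Gamma_{L_t}$-invariant. So there are $\mu_t,\nu_t\in K[z]$ and $\tau_t\in K[z,x]$, of degree less than $[L_t:K]$ in $z$ and less than $n$ in $x$, with
$$\mu_t(\lambda_t)=\alpha_{t-1},\qquad \nu_t(\lambda_t)=\alpha_t,\qquad \tau_t(\lambda_t,u_{t-1,i})=u_{t,i}.$$
Call $(w;y_1,\dots,y_n)$ a \emph{state at time $t$} if there are $\gamma\in\Gamma_K$ and $g\in G$ with $w=\gamma\alpha_t$ and $y_i=\gamma u_{t,g(i)}$ for all $i$. A state at time $T$ solves our problem.

\begin{lemma}\label{step}
Let $(w;y_1,\dots,y_n)$ be a state at time $t-1$. The equations $P_t(z)=0$, $\mu_t(z)=w$ have a solution. For every solution $z$,
$$\bigl(\nu_t(z);\ \tau_t(z,y_1),\dots,\tau_t(z,y_n)\bigr)$$
is a state at time $t$.
\end{lemma}

\begin{proof}
With $\gamma,g$ as above, $\gamma\lambda_t$ is a solution. Any solution is $z=\delta\lambda_t$ with $\delta\in\Gamma_K$ and $\delta\alpha_{t-1}=\gamma\alpha_{t-1}$. Hence $\gamma=\delta\eta$ with $\eta\in\Gamma_{F_{t-1}}$, and $y_i=\delta u_{t-1,g'(i)}$ for $g'=\rho_{t-1}(\eta)g\in G$. Therefore $\nu_t(z)=\delta\alpha_t$ and $\tau_t(z,y_i)=\delta u_{t,g'(i)}$.
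\end{proof}

It remains to find a state at time $0$. This is immediate if $\rho_0$ is trivial, but we need one more case.

\begin{definition}
Let $R\le\Sy_z$ with $z\le b$, and let $k\ge2$. Put $Q=R/[R,R]\times\{1,\epsilon\}$, where $\epsilon$ has order 2. Define $\chi:R\wr\Sy_k\to Q$ by the product of the $k$ coordinates and the sign on $\Sy_k$. The kernel of $\chi$, acting on $\{1,\dots,z\}\times\{1,\dots,k\}$, is called a \emph{standard} group.
\end{definition}

\begin{lemma}\label{start}
Suppose $[F_0:K]$ is moderate, and $\rho_0$ takes values in a product $B\le G$ of standard groups with disjoint supports. Then a state at time $0$ can be found from a moderate number of constants in $K$, by a moderate number of field operations and root extractions.
\end{lemma}

\begin{proof}
Choose any root $w=\gamma\alpha_0$ of $p_0$. Elements of $F_0$ are stored as polynomials in $\alpha_0$, so we can apply $\gamma$ to them. In particular this gives $\gamma u_{0,i}$ for $i$ outside the support of $B$. It is enough to find, for each standard factor, the tuple $(\gamma u_{0,g(i)})_i$ on its support for some $g$ in that factor.

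Let $\Omega=R\times\{1,\dots,k\}$. The left action of $R\wr\Sy_k$ on $\Omega$ commutes with right multiplication by $R$. For $\omega=(r,j)$ and $x\le z$ put $\omega x=(rx,j)$. A \emph{frame} is a tuple $(\omega_1,\dots,\omega_k)$ with one entry in each right $R$-orbit. Every frame is $g\omega^0$ for a unique $g\in R\wr\Sy_k$, where $\omega^0_j=(1,j)$, and then $\omega_jx=g(x,j)$.

Given a $\Gamma_{F_0}$-equivariant $\theta:\Omega\to K^s$, put $\beta_j=\sum_{r\in R}\theta(\omega_jr)$ and
$$\Theta(\omega_1,\dots,\omega_k)=\prod_{i<j}(\beta_i+\beta_j\epsilon)\ \prod_j\sum_{r\in R}\theta(\omega_jr)\,\bar r^{-1}\ \in K^s[Q].$$
Replacing $\omega_j$ by $\omega_jr$ multiplies $\Theta$ by $\bar r$. Exchanging two adjacent entries multiplies it by $\epsilon$. Thus
$$\Theta(g\omega^0)=\chi(g)\Theta(\omega^0),$$
and so $\Theta(\omega^0)\in F_0[Q]$. Each factor of $\Theta(\omega^0)$ equals 1 when $\theta$ is the indicator function of a suitable point. Hence the determinant of multiplication by $\Theta(\omega^0)$ is a non-zero polynomial in the values of $\theta$. We can therefore choose $\theta$ injective with $\Theta(\omega^0)$ invertible.

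Store $\Theta(\omega^0)$, the polynomial $\prod_\omega(Y-\theta(\omega))$, and the polynomials over $F_0$ that interpolate the maps $\theta(\omega)\mapsto\theta(\omega r)$ and $\theta(\omega)\mapsto u_{0,\omega x}$. These data are of moderate size, as $|R|\le b!$. Now find all the $\gamma\theta(\omega)$, and pick any frame $g\omega^0$ among them. Evaluating $\Theta$ reveals $\chi(g)$. Multiply $\omega_1$ by an element of $R$, and exchange $\omega_1,\omega_2$ if necessary, to make $\chi(g)=1$. The numbers $\gamma u_{0,\omega_jx}$ are then the required tuple.
\end{proof}

\section{Lifting homomorphisms}\label{slift}

To bound heights we keep track of ramification as well as degrees.

\begin{definition}
From now on every field $F$ carries a non-empty finite set $S_F$ of \emph{marked} finite places. In an extension $F'/F$, all places above $S_F$ are marked. Homomorphisms on $\Gamma_F$ must be unramified at the unmarked finite places. The \emph{size} of a number field is
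$$s(F)=1+\log[F:\Q]+\frac1{[F:\Q]}\Bigl(\log|\Delta_F|+\sum_{v\in S_F}\log\mathrm Nv\Bigr),$$
where $\Delta_F$ is its discriminant. For function fields put $s(F)=1$. The \emph{cost} of $F'/F$ is the larger of $[F':F]$ and $s(F')/s(F)$. The cost of a chain over $F$ is the largest cost of a link over $F$. A chain is \emph{moderate} if its length and cost are.
\end{definition}

The cost of a tower is at most the product of the costs of its steps. Further properties are collected in Lemma \ref{size}. In \S\ref{slift}--\ref{ssmall} we assume that $F$ has no real places.

We use two facts from \cite[\S8.3]{NSW}. Let $\ell$ be a prime, let $S=S_F$ contain the places above $\ell$ if $F$ is a number field, and let $G_S(F)$ be the Galois group of the maximal extension of $F$ unramified outside $S$. First, $G_S(F)$ has $\ell$-cohomological dimension at most 2, and at most 1 if $\ell=\operatorname{char}F$. Second, for $\ell\ne\operatorname{char}F$ there is an exact sequence, functorial in $(F,S)$,
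\begin{equation}\label{kummer}
0\to\Cl_S(F)/\ell\to H^2(G_S(F),\mu_\ell)\to\bigoplus_{v\in S}\Br(F_v),
\end{equation}
where $\Cl_S$ is the class group of the ring of $S$-integers.

\begin{lemma}\label{onestep}
Let $W$ be an elementary abelian normal $\ell$-subgroup of a finite group $E$, generated by a non-empty conjugation-invariant set $Y$. Every $\rho:\Gamma_F\to E/W$ lifts to $E$ over an extension of cost $(\ell|Y|)^{O(1)}$.
\end{lemma}

\begin{proof}
In the number field case, mark the places above $\ell$. The obstruction to lifting is a class $\xi\in H^2(G_S(F),W)$. It vanishes if $\ell=\operatorname{char}F$, so assume otherwise.

Let $Y'=Y\times(\mu_\ell\setminus\{1\})$ and $y=|Y'|$. The orbits of $\Gamma_F$ on $Y'$ correspond to fields $F_i\supset\mu_\ell$, unramified outside $S$, with $\sum[F_i:F]=y$. The permutation module $\F_\ell[Y']$ maps onto $W$. As $H^3$ vanishes, $\xi$ is the image of a class
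$$(\xi_i)\in H^2(G_S(F),\F_\ell[Y'])\cong\bigoplus_iH^2(G_S(F_i),\mu_\ell).$$

Let $d$ be the least power of $\ell$ exceeding $y$. By Lemma \ref{size}(d) there is $F'/F$ of degree $d$ and cost $O(d)$ in which all places of $S$ are inert. Let $F'_j$ run over the factors of the algebras $F_i\otimes_FF'$. A local degree of $F'_j/F_i$ above $S$ equals $d/\gcd(d,e)$, where $e\le y$ is a residue degree of $F_i/F$. It is therefore divisible by $\ell$. By \eqref{kummer}, the restriction of $\xi_i$ to $F'_j$ comes from the class of an integral ideal $\mathfrak a_j$. Mark the places of $F'$ below all the $\mathfrak a_j$. Then $(\xi_i)$ dies, and so does $\xi$.

For number fields, Minkowski's bound lets us take $\mathrm N\mathfrak a_j\le|\Delta_{F'_j}|^{1/2}$. By Lemma \ref{size}(b), the new marks increase $s(F')$ by at most $\sum_j[F'_j:F']\,s(F'_j)\le4y^2s(F')$.
\end{proof}

\begin{definition}
A pair $N\lhd E\le\Sy_n$ is \emph{admissible} if the orbits of $N$ have size at most $b$, and one of the following holds:
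\begin{itemize}
\item $E=N$;
\item $b=\lfloor\sqrt n\rfloor$, and $E/N$ is a direct product of alternating groups whose degrees are at least 13 and add up to at most $n$.
\end{itemize}
\end{definition}

\begin{proposition}\label{lift}
Let $N\lhd E$ be admissible, and let $A\le N$ be normal in $E$. Every $\rho:\Gamma_F\to E/A$ lifts to $E$ over an extension of moderate cost.
\end{proposition}

\begin{proof}
Replace $E$ by a minimal subgroup $E'$ with $E'A=E$, and replace $A,N$ by their intersections with $E'$. This changes neither $E/A$ nor $E/N$. By the Frattini argument and minimality, every Sylow subgroup of $A$ is now normal, so $A$ is nilpotent.

Apply Lemma \ref{series}, with the orbits of $N$ as cells. Each non-trivial layer $W=W_j$ is a submodule of $\widetilde W=\bigoplus_\beta W_{j,\beta}$, where $W_{j,\beta}$ is zero or a simple $\F_\ell[E_\beta]$-module of order at most $m_j$. By Clifford's theorem $\widetilde W$ is semisimple as an $N$-module. Hence the evaluation map
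$$V\otimes\widetilde W\to W,\qquad V=\Hom_N(\widetilde W,W),$$
is onto. Here $V$ is a module for $E/N$, of dimension at most $n^4$, and $\widetilde W$ is spanned by the invariant set $\bigcup_\beta W_{j,\beta}$, of size at most $nm_j$.

If $E=N$, it follows that $W$ is spanned by vectors whose orbits have size at most $nm_j$. At most $n^2$ such orbits are needed, so Lemma \ref{onestep} lifts through $W$ at cost $(nm_j)^{O(1)}$.

Otherwise filter $V$ by submodules $V_i$ as in Lemma \ref{alt}, and filter $W$ by the images of the $V_i\otimes\widetilde W$. There are $O(\log n)$ quotients, each spanned by vectors with orbits of size at most $n^{O(\log n)}m_j$. Lemma \ref{onestep} lifts through all of them at cost $(n^{\log n}m_j)^{O(\log n)}$.

In both cases the product of the costs over $j$ is moderate, by Lemma \ref{series}.
\end{proof}

\section{Groups with small orbits}\label{ssmall}

Chains are built by lifting through one layer at a time. The homomorphisms in a chain are lifted independently of each other, so the extensions used for them do not accumulate.

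\begin{lemma}\label{refine}
Let $W\lhd E$ be a direct product of $r\ge1$ normal subgroups of $E$, each of order at most $m$. Suppose that for every $F'\supset F$, every homomorphism $\Gamma_{F'}\to E/W$ lifts to $E$ at cost at most $D'$. Let $\rho,\rho':\Gamma_F\to E$. If their images in $E/W$ are joined by a chain of length $T$ and cost $D$, then $\rho,\rho'$ are joined by a chain of length $rT$ and cost at most $16mD'^2D$.
\end{lemma}

\begin{proof}
Lift each inner term of the chain to $\rho_t:\Gamma_{F'_t}\to E$, and use $\rho,\rho'$ at the ends. By Lemma \ref{size}(a), the field $L'_t=L_tF'_{t-1}F'_t$ has cost at most $4D'^2$ over $L_t$.

On $\Gamma_{L'_t}$ we have $\rho_t=c_1\cdots c_r\rho_{t-1}$, where $c_i$ takes values in the $i$th factor of $W$. Each $c_i$ is a cocycle for the conjugation action through $\rho_{t-1}$. So every $\sigma_i=c_1\cdots c_i\rho_{t-1}$ is a homomorphism. The formula $\gamma\cdot w=\sigma_i(\gamma)w\sigma_{i-1}(\gamma)^{-1}$ defines an action on the $i$th factor, and $\sigma_{i-1}=\sigma_i$ on the stabiliser of $1$. This stabiliser has index at most $m$. By Lemma \ref{size}(b) it gives a link of cost at most $4m$ over $L'_t$. Insert $\sigma_1,\dots,\sigma_{r-1}$ between $\rho_{t-1}$ and $\rho_t$.
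\end{proof}

\begin{proposition}\label{join}
Let $N\lhd E$ be admissible, and let $A\le N$ be normal in $E$. Suppose the orbits of $E$ on the support of $A$ have size at most $b$. Then any two homomorphisms $\Gamma_F\to E$ that agree modulo $A$ are joined by a moderate chain.
\end{proposition}

\begin{proof}
Take the series $A=A_0\ge\dots\ge A_s=1$ of Lemma \ref{series}, with the orbits of $E$ as cells. By Lemma \ref{chief}, each $W_j=A_{j-1}/A_j$ is a direct product of at most $n^2$ normal subgroups of $E/A_j$, of order at most $m_j$.

In $E/A$ the two homomorphisms are joined by a chain of length 1. Apply Lemma \ref{refine} to the non-trivial $W_j$ in turn. For a layer of type (i), Lemma \ref{onestep} gives $D'=(nm_j)^{O(1)}$. For the $O(1+\log b)$ layers of type (ii), Proposition \ref{lift} gives a moderate $D'$. The final length is at most $n^{2s}$. Both it and the final cost are moderate.
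\end{proof}

\section{Groups with large orbits}\label{slarge}

We need two theorems on permutation groups.

\begin{theorem}[Mar\'oti {\cite[Thm.~1.1, Cor.~1.1]{Mar}}]\label{maroti}
Let $P$ be primitive of degree $m$. Then $|P|<m^{1+\log_2m}$, or $P$ is one of four Mathieu groups, or $\Alt_k^r\le P\le\Sy_k\wr\Sy_r$ acts on $r$-tuples of $j$-element subsets, with $m=\binom kj^r$. If $P$ does not contain $\Alt_m$, then $|P|<50m^{\sqrt m}$.
\end{theorem}

\begin{theorem}[Babai {\cite[Thm.~1.3.1(a)]{Bab}}]\label{babai}
If a permutation group of degree at most $n$ maps onto $\Alt_k$, with $k>\max(8,2+\log_2n)$, then the stabiliser of some point does not map onto $\Alt_k$.
\end{theorem}

\begin{proposition}\label{structure}
Suppose $n$ is large and $b=\lfloor\sqrt n\rfloor$. Then $G$ has a subgroup $B\times H$ of moderate index, with $B$ and $H$ of disjoint supports, such that:
\begin{enumerate}
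\item $B$ is a product of standard groups with disjoint supports.
\item There are normal subgroups $N,H_1,\dots,H_s$ of $H$, with $s\le n$, such that $N\lhd H$ is admissible and $H/N$ is the direct product of the groups $M_i=H_iN/N$.
\item Each $M_i$ is a product of alternating groups and has moderate order. The kernel $C_i$ of $H\to M_i$ has orbits of size at most $b$ on the support of $H_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: small blocks.} Choose $G_1\le G$ minimising
$$[G:G_1]^{\sqrt n}\prod_{x\in X}|G_1x|.$$
Comparing with $G$ gives $[G:G_1]\le n^{\sqrt n}$. Suppose an orbit of $G_1$ is divided into $m\ge2$ blocks of size $z$. The kernel of the action on the blocks has index at most $m^m$. Passing to it divides the product of the orbit lengths by at least $m^{mz}$. By minimality $z\le\sqrt n$. So \emph{every proper block in an orbit of $G_1$ has size at most $b$.}

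Call an orbit $\Delta$ of $G_1$ \emph{large} if $|\Delta|>b$. There are at most $\sqrt n$ large orbits. In each, fix a system of maximal proper blocks, and let $P_\Delta$ be the primitive group induced on it. Regard any other orbit as a single block. Call $\Delta$ \emph{giant} if it has $k>3\sqrt n$ blocks and $P_\Delta\ge\Alt_k$.

\emph{Step 2: giant orbits.} Let $G_2\lhd G_1$ consist of the elements that are even on the blocks of every giant orbit. It has index at most $2^{\sqrt n}$, and each giant orbit gives a surjection $G_2\to\Alt_k$. Group the giant orbits according to the kernel $C$ of this map, and let $Z$ be the union of one group. As $\operatorname{Aut}\Alt_k=\Sy_k$, we can write $Z=Z_1\sqcup\dots\sqcup Z_k$, with $G_2$ permuting the $Z_j$ through $\Alt_k$. Their common size $z$ satisfies $z\le n/k<k/9$.

Let $J\lhd G_2$ be the subgroup supported on $Z$. We claim that $J$ maps onto $\Alt_k$. Let $J_\Delta$ be the kernel of $G_2$ on an orbit $\Delta\not\subset Z$ of $G_1$, and suppose $J_\Delta\le C$. Let $U$ be the kernel of $G_2$ on the blocks of $\Delta$. The order of $U/J_\Delta$ has no prime factor above $b$, whereas that of $\Alt_k$ has one. So $U\le C$, and $|P_\Delta|\ge k!/2>50n^{\sqrt n}$. By Theorem \ref{maroti}, $\Delta$ is giant. Then $G_2/U$ is simple and $U=C$, contrary to $\Delta\not\subset Z$. Hence every such $J_\Delta$ maps onto $\Alt_k$. So does their iterated commutator, which lies in $J$.

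For $I\subset\{1,\dots,k\}$ with $|I|\ge k/2$, let $J_I\le J$ be the subgroup supported on $\bigcup_{j\in I}Z_j$. It maps onto the alternating group of $I$. Indeed, the preimage of this group in $J$ has orbits of size at most $z$ on the other $Z_j$, while $|I|!/2$ has a prime factor above $k/4>z$.

We now use the classical commutator trick. Take two such sets with $I\cap I'=\{1\}$, $2\in I$ and $3\in I'$. Choose $g\in J_I$ and $g'\in J_{I'}$ with $gZ_1=Z_2$ and $g'Z_1=Z_3$. Their supports meet exactly in $Z_1$. Therefore their commutator, or its inverse, is the product of the 3-cycles $(x,gx,g'x)$ for $x\in Z_1$. Conjugating by $J_{\{3,\dots,k\}}$ gives such an element $t_j$ on $Z_1\cup Z_2\cup Z_j$ for every $j\ge3$, and all $t_j$ agree on $Z_1$. Identify $Z$ with $Z_1\times\{1,\dots,k\}$ so that $t_j$ is the 3-cycle $(1\,2\,j)$ on the second coordinate. Then $\Alt_k\le J$ and $G_2^Z=V\rtimes\Alt_k$, where $V\le\Sym(Z_1)^k$.

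Let $R$ be generated by all $r=h_ih_j^{-1}$ with $(h_1,\dots,h_k)\in V$. The commutator of $h\in V$ with a suitable 3-cycle lies in $J$, is supported on three coordinates, and has $r$ in the $i$th. Take its commutator with a 3-cycle that meets these coordinates only in $i$, and conjugate by $\Alt_k$. This shows that $J$ contains the element $e_{uv}(r)$ with $r$ in place $u$, $r^{-1}$ in place $v$ and $1$ elsewhere, for all $u\ne v$. We have
$$[e_{12}(r),e_{13}(r')]=([r,r'],1,\dots,1).$$
It follows that the $e_{uv}(r)$ generate a group containing $[R,R]^k$, and hence generate $\{(r_j)\in R^k:\prod r_j\in[R,R]\}$. So $J$ contains the standard group for $(R,k)$. Its index in $G_2^Z$ is at most $z!$, because the elements of $V$ with $h_1\in R$ form a subgroup of index at most $z!/|R|$ that lies in $R^k$.

Let $B$ be the product of these standard groups over all $Z$. Let $G_0\lhd G_1$ be the subgroup of $G_2$ that is trivial on the giant orbits. The numbers $z$ add up to at most $b$, so $[G_2:B\times G_0]\le b!$.

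\emph{Step 3: the other large orbits.} Let $\Delta$ be large but not giant. If $P_\Delta$ is in the third case of Theorem \ref{maroti} with $k>\max(12,2+\log_2n)$, put $M_\Delta=\Alt_k^r$. This is a minimal normal subgroup of $P_\Delta$, by primitivity. We have $k^r\le n$ and $k\le3\sqrt n$, so $|M_\Delta|\le n^{3\sqrt n}$. In all other cases put $M_\Delta=1$. Always $[P_\Delta:M_\Delta]\le n^{O(\log n)}$.

Let $H$ consist of the elements of $G_0$ that act on the blocks of every such $\Delta$ through $M_\Delta$. Let $N$ consist of those that fix all these blocks. Both are normal in $G_1$, the index $[G_0:H]$ is moderate, and $N$ has orbits of size at most $b$. By Lemma \ref{chief}, $H/N$ is a direct product of minimal normal subgroups $M_i$ of $G_1/N$, isomorphic to $M_\Delta$ for distinct $\Delta$. So $N\lhd H$ is admissible. Choose $H_i\le H$ minimal among the normal subgroups of $G_1$ with image $M_i$.

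Let $\Delta$ be an orbit of $G_1$ on which $H_i$ acts non-trivially, and $U$ the kernel of $H$ on $\Delta$. The minimality of $H_i$ and $M_i$ gives $[H_i,U]\le H_i\cap U\le N$. Thus $U$ centralises $M_i$, so $U\le C_i$. Hence $H^\Delta$ maps onto a simple factor $\Alt_k$ of $M_i$, with $C_i^\Delta$ in the kernel. If $C_i$ were transitive on $\Delta$, every point stabiliser would map onto $\Alt_k$, contradicting Theorem \ref{babai}. Since $C_i\lhd G_1$, its orbits on $\Delta$ are therefore proper blocks, and have size at most $b$ by Step 1.
\end{proof}

Mark in $K$ the places where $f$ is not integral or its discriminant is not a unit. Mark also the places above 2 in a number field, and one arbitrary place in a function field.

\begin{theorem}\label{chain}
There is a moderate chain in $G$ over $K$ that ends at $\rho_f$, and whose first term takes values in a product $B\le G$ of standard groups with disjoint supports.
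\end{theorem}

\begin{proof}
If $n$ is bounded, put $B=H=N=1$. If the orbits of $G$ have size at most $b$, put $B=1$ and $H=N=G$. In both cases $s=0$. Otherwise use Proposition \ref{structure}. Let $F$ be the fixed field of $\rho_f^{-1}(B\times H)$, with $\sqrt{-1}$ adjoined if $K$ is a number field. It has moderate cost, and $\rho_f=(\rho_B,\rho_H)$ on $\Gamma_F$. It suffices to join $1$ to $\rho_H$ by a moderate chain in $H$. We then multiply each term by $\rho_B$, and append $\rho_f$ using the link $F$.

Put $H_0=N$. For an interval $I\subset\{0,\dots,s\}$ let $H_I=\prod_{i\in I}H_i$. Suppose $\rho,\rho'$ agree modulo $H_I$, and split $I$ into a first half $I'$ and a second half $I''$. The pair $(\rho\bmod H_{I'},\,\rho'\bmod H_{I''})$ is a homomorphism to
$$H/H_{I'}\times_{H/H_I}H/H_{I''}=H/(H_{I'}\cap H_{I''}).$$
Since $H_{I'}\cap H_{I''}\le N$, Proposition \ref{lift} lifts it at moderate cost. The lift agrees with $\rho$ modulo $H_{I'}$, and with $\rho'$ modulo $H_{I''}$.

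Start from the pair $1,\rho_H$ and bisect repeatedly, each half over the field just obtained. If $s>0$ then $b=\lfloor\sqrt n\rfloor$, so the depth is $O(1+\log b)$. We get a sequence
$$1=\sigma_{-1},\ \sigma_0,\ \dots,\ \sigma_s=\rho_H$$
in which $\sigma_{i-1}$ and $\sigma_i$ agree modulo $H_i$ over a field of moderate cost.

The pair $\sigma_{-1},\sigma_0$ takes values in $N$, and is joined by Proposition \ref{join} with $E=A=N$. For $i\ge1$, pass to an extension of degree at most $|M_i|^2$ over which $\sigma_{i-1}$ and $\sigma_i$ take values in $C_i$. There they agree modulo $H_i\cap C_i=H_i\cap N$. Proposition \ref{join} applies with $E=C_i$ and $A=H_i\cap N$. Concatenate these chains, linking each $\sigma_i$ to its restrictions.
\end{proof}

\section{Frobenius elements}\label{sfrob}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take the chain of Theorem \ref{chain}. The list consists of the polynomials $p_t,P_t,\mu_t,\nu_t,\tau_t$ of \S\ref{schain}, and the data of Lemma \ref{start} written over $K$. It has a moderate number of coefficients. Let $\Sigma$ consist of the marked primes of $K$, the primes at which some coefficient is not integral, and those at which one of the following is not a unit:
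\begin{itemize}
\item the discriminants of the $p_t$;
\item the norms to $K$ of the discriminants of the polynomials $\prod_\omega(Y-\theta(\omega))$;
\item the norms to $K$ of the determinants of the elements $\Theta(\omega^0)$.
\end{itemize}

Let $\p\notin\Sigma$, and fix a place $\mathfrak Q$ of $K^s$ above it. Run Lemma \ref{start}, and then Lemma \ref{step} for $t=1,\dots,T$, with the reduced polynomials. Every run is the reduction modulo $\mathfrak Q$ of a run in $K^s$. For the start this holds because the values of $\theta$ stay distinct and $\Theta(\omega^0)$ stays invertible. In a later step, a root of the reduction of $P_t$ lifts to a root $z$ of $P_t$. The congruence $\mu_t(z)\equiv w$ then forces equality, as both sides are roots of $p_{t-1}$.

The output is therefore $(a_{g(1)},\dots,a_{g(n)})\bmod\mathfrak Q$ for some $g\in G$. This is $(a_1,\dots,a_n)$ modulo a prime $\q$ of the splitting field. The $y_i$ are distinct, so $y_i\mapsto y_i^q$ determines $\Frob_\q$.

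We check that the finite fields stay small. For $\sigma\in\Gamma_K$, some power $\sigma^d$ with $d\le[F_t:K]$ fixes the first entry of a state at time $t$. This power permutes the remaining entries by an element of $G$, which has moderate order. So the reduction of a state generates an extension of $\F_q$ of moderate degree. The same holds for the values of $\theta$ at the start. In each step we factor a polynomial of moderate degree over the current field and adjoin a root. We then pass, by linear algebra, to the subfield generated by the new state. Factoring over finite fields takes expected polynomial time, which proves (a).

(b) The marking of $K$ gives $s(K)\le c_Kn^{O(1)}(1+h(f))$. All fields of the chain have size at most a moderate multiple of $s(K)$.

Let $F$ be one of them, and $Y$ a $\Gamma_F$-set of moderate size, unramified outside $S_F$. The equivariant functions $Y\to K^s$ form a product of fields. By Lemma \ref{size}(b,c), it has a $\Q$-basis of algebraic integers with all conjugates at most $e^{4|Y|s(F)}$. A non-zero polynomial of degree $\delta$ in the values of a function does not vanish at some combination of this basis with coefficients in $\{0,\dots,\delta\}$. We choose the $\theta$ and the $u_{t,i}$ for $t<T$ in this way. We choose the primitive elements $\alpha_t,\lambda_t$ in the same way, from a short basis of the field. All these numbers, and the $a_i$, have height at most a moderate multiple of $c_K(1+h(f))$.

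Each coefficient in the list, and each number used to define $\Sigma$ beyond the marked primes, is obtained from their conjugates by products, determinants and Lagrange interpolation. It is thus the value of a quotient of two integer polynomials for which the degree, the number of variables and the logarithms of the coefficients are moderate. So it satisfies a height bound of the same form. Finally, the primes at which $x\in K^\times$ is not a unit satisfy $\sum\log\mathrm N\p\le2[K:\Q]h(x)$. Enlarging $c$ gives (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{bits}]
Write down the list of Theorem \ref{main}, and the primes of $\Sigma$ with one Frobenius element for each. Part (b) bounds the length of this string.
\end{proof}

\begin{remark}[Conjugacy classes]
To decide whether $\Frob_\p$ lies in the class of a given $\sigma\in G$, test whether some element of $G$ carries the graph of $\Frob_\q$ in $X^2$ to that of $\sigma$. Given generators of $G$, this is a string isomorphism problem on $n^2$ points, and takes quasi-polynomial time \cite{Bab}.
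\end{remark}

\begin{remark}[Decomposition groups]
Lemmas \ref{step} and \ref{start} work in any separably closed field containing $K$. They match the roots of $f$ there with $a_1,\dots,a_n$, using a moderate number of field operations and root extractions. The general solution of this problem in \cite[\S2]{DD} takes about $n!$ operations. Over a separable closure of $K_\p$, for any $\p$, the matching carries the local Galois group, if it is known as a permutation group, onto a decomposition subgroup of $G$.
\end{remark}

\section{Appendix: Four lemmas}

\begin{lemma}\label{size}
Let $F$ be a field with marked places.
\begin{itemize}
\item[(a)] If $F'/F$ has cost $D$ and $F_1\supset F$, then $F'F_1/F_1$ has cost at most $2D$. Here we mark the places above $S_{F'}$ and $S_{F_1}$.
\item[(b)] An extension of degree $d$, unramified outside $S_F$ and with no new marks, has cost at most $4d$.
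\item[(c)] If $F$ is a number field, the ideal $\mathfrak a=\prod_{v\in S_F}v$ contains a $\Q$-basis of $F$ with all conjugates at most $e^{s(F)}$ in absolute value.
\item[(d)] For each $d$ there is an extension of degree $d$ and cost $O(d)$ in which every place of $S_F$ is inert.
\end{itemize}
\end{lemma}

\begin{proof}
For function fields only (d) needs proof, and it follows from weak approximation. Let $F$ be a number field of degree $m$. The exponent of the different of an extension at a place $w$, with ramification index $e_w$, lies between $e_w-1$ and $e_w-1+\operatorname{ord}_w(e_w)$.

(a) The lower bound gives $s(F)\le s(F_1)$. The root discriminant of a compositum is at most the product of the root discriminants, so $s(F'F_1)\le s(F')+s(F_1)$.

(b) The upper bound shows that the size grows by at most $\log d+\log\operatorname{lcm}(1,\dots,d)\le3d$.

(c) View $\mathfrak a$ as a lattice under $\sum_\sigma|\sigma x|^2$. Its dual is the complex conjugate of $\mathfrak a^{-1}$ times the inverse different. By the inequality of arithmetic and geometric means, non-zero dual vectors have length at least $\sqrt m\,(\mathrm N\mathfrak a\,|\Delta_F|)^{-1/m}$. The last successive minimum of a lattice of rank $m$, times the first minimum of its dual, is at most $m$ \cite[Thm.~2.1]{Ban}. So the last minimum of $\mathfrak a$ is at most $\sqrt m\,(\mathrm N\mathfrak a\,|\Delta_F|)^{1/m}\le e^{s(F)}$.

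(d) Choose a monic polynomial of degree $d$ that is irreducible modulo every $v\in S_F$. By (c), its coefficients may be taken integral with conjugates at most $me^{s(F)}\le e^{2s(F)}$. The conjugates of its discriminant are then $e^{O(d^2s(F))}$. Adjoining a root gives a field of size $O(d\,s(F))$.
\end{proof}

\begin{lemma}\label{chief}
Let $W\lhd E$ be finite groups. Let $J_i\le W$ be normal subgroups of $E$ with trivial intersection, such that each $W/J_i$ is trivial or a chief factor of $E$. Then $W$ is a direct product of minimal normal subgroups of $E$, isomorphic to $W/J_i$ for distinct $i$.
\end{lemma}

\begin{proof}
Discard the $J_i$ one at a time until none is redundant. Then $W\cap\bigcap_{j\ne i}J_j$ is non-trivial, normal in $E$, and meets $J_i$ trivially. It therefore maps isomorphically onto $W/J_i$. Hence $W\to\prod W/J_i$ is an isomorphism.
\end{proof}

\begin{lemma}\label{series}
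Let $A\lhd E\le\Sy_n$. Suppose the support of $A$ is partitioned into cells $\beta$ of size at most $b$, permuted by $E$ and each preserved by $A$. Then there are normal subgroups $A=A_0\ge\dots\ge A_s=1$ of $E$, with $s\le b(1+\log b)^{O(1)}$, and integers $m_j$ with moderate product, such that the following holds. Each $W_j=A_{j-1}/A_j$ embeds $E$-equivariantly in $\prod_\beta W_{j,\beta}$, where $W_{j,\beta}$ is an $E_\beta$-invariant section of $A^\beta$ of order at most $m_j$, and either
\begin{itemize}
\item[(i)] for some prime $\ell\le b$, each $W_{j,\beta}$ is zero or a simple $\F_\ell[E_\beta]$-module; or
\item[(ii)] each $W_{j,\beta}$ is a direct product of non-abelian chief factors of $E_\beta$.
\end{itemize}
Type \textup{(ii)} occurs $O(1+\log b)$ times.
\end{lemma}

\begin{proof}
For a finite group $P$, let $\Rad P$ be the intersection of its maximal normal subgroups. Then $P/\Rad P$ is a direct product of simple groups, and $\Rad$ commutes with surjections.

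A primitive group of degree $m$ has composition length at most $\frac83\log_2m$ \cite{GPRV}. If $P$ is transitive with $m$ maximal blocks, at most that many applications of $\Rad$ therefore give a group that fixes every block. By induction on the orbit length, $\Rad^tP=1$ for some $t\le\frac83\log_2b$ whenever the orbits of $P$ have size at most $b$.

Take this series for $A^\beta$. Split each quotient into its non-abelian part and its $\ell$-parts for all primes $\ell\le b$, in the same order for all cells. Each non-abelian part is one layer of type (ii), with $m_j=b!$.

An $\ell$-part has dimension at most $L=\lfloor b/(\ell-1)\rfloor$, as its order divides $b!$. Take an $E_\beta$-composition series of it, with factors of dimensions $d_1,d_2,\dots$. Assign to the $i$th factor the integer
$$t\in(d_1+\dots+d_{i-1},\ d_1+\dots+d_i]$$
with the largest 2-adic valuation $v(t)$. Then $d_i<2^{v(t)+1}$. We use $L$ layers, numbered $t=1,\dots,L$. The $t$th is the factor assigned to $t$, or zero if there is none. Its order is at most $\ell^{2^{v(t)+1}}$, independently of $\beta$. The bounds on $s$ and $\prod m_j$ now follow from
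$$\sum_{t\le L}2^{v(t)+1}\le2L(1+\log_2L),\qquad\sum_{\ell\le b}\frac b{\ell-1}\le b(1+\log b).$$

Make these choices for one cell in each $E$-orbit of cells, and transport them by $E$. Let $A_j$ consist of the elements of $A$ that lie in the $j$th term of the series on every cell.
\end{proof}

\begin{lemma}\label{alt}
Let $T$ be a direct product of alternating groups whose degrees are at least $13$ and add up to at most $n$. An $\F_\ell[T]$-module $V$ of dimension at most $n^4$ has a filtration of length $O(\log n)$ whose quotients are spanned by vectors with orbits of size $n^{O(\log n)}$.
\end{lemma}

\begin{proof}
Let $p=5$ if $\ell\ne5$, and $p=13$ otherwise. Let $V_j$ be the sum of the spaces $(c_1-1)\cdots(c_j-1)V$ over all families of $j$ disjoint $p$-cycles in $T$. These are decreasing submodules, with $V_0=V$. Modulo $V_{j+1}$, the vector $(c_1-1)\cdots(c_j-1)v$ is fixed by every $p$-cycle disjoint from the $c_i$. Those cycles generate a subgroup of index at most $n^{2pj}$.

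Suppose $V_j\ne0$. As $p\ne\ell$, for some such family a character of $\langle c_1,\dots,c_j\rangle$ that is non-trivial on every $c_i$ occurs in $V\otimes\overline\F_\ell$. Since $p\equiv1\bmod4$, each $c_i$ is inverted by an even permutation of its support. So at least $2^j$ distinct characters occur, and $j\le4\log_2n$.
\end{proof}

\end{document}
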